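\documentclass{article}
\usepackage[a4paper,margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\Mom}{\mathsf{Mom}}
\newcommand{\Axis}{\mathsf{Axis}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\spn}{span}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\title{A short proof that signature matrices of membranes\\ satisfy no relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

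\begin{abstract}
The signature matrix of a membrane collects its iterated integrals of level two. Lotter and Schmitz proved that the signature matrices of membranes of order $(m,n)$ in $\R^d$ are Zariski dense in $\C^{d\times d}$ whenever $m,n\geq2$ and $m+n>d$. We give a short, self-contained proof of this theorem by exhibiting a membrane at which the signature map is a submersion. The proof uses no canonical forms, no induction and no computer algebra. The same method determines all orders $m,n\geq2$ for which density holds.
\end{abstract}

\noindent\textbf{Keywords:} two-parameter signatures, signature varieties, cosquares, invariant subspaces

\medskip
\noindent\textbf{MSC codes:} 60L10, 15A24, 15A63

\section{Introduction}

To a piecewise smooth path $\gamma:[0,1]\to\R^d$ one attaches the \emph{signature matrix}
\[
S(\gamma):=\int_{0\leq t_1\leq t_2\leq1}\dot\gamma(t_1)\,\dot\gamma(t_2)^\top\,\mathrm dt_1\mathrm dt_2,
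\]
the second of Chen's iterated integrals \cite{Chen}. The matrix $S(\gamma)+S(\gamma)^\top$ is the integral over the whole square, so it has rank at most one. Hence for $d\geq2$ the entries of $S(\gamma)$ satisfy polynomial relations. The resulting varieties are described in \cite{AFS}.

\subsection*{The signature matrix of a membrane}

A \emph{membrane} is the two-parameter analogue of a path, a continuous and piecewise smooth map $X:[0,1]^2\to\R^d$. With $\partial_{12}=\partial^2/\partial s\,\partial t$, its \emph{signature matrix} is
\begin{equation}\label{eq:sig}
S(X):=\int\limits_{\substack{0\leq s_1\leq s_2\leq1\\0\leq t_1\leq t_2\leq1}}
\partial_{12}X(s_1,t_1)\,\partial_{12}X(s_2,t_2)^\top\,\mathrm ds_1\mathrm ds_2\mathrm dt_1\mathrm dt_2.
\end{equation}
This is level two of the $\mathsf{id}$-signature of \cite{DEHT}; see also \cite{GLNO}.

Lotter and Schmitz \cite{LS} study two families of membranes of \emph{order} $(m,n)$. The \emph{polynomial} ones have degree at most $m$ in $s$ and at most $n$ in $t$. The \emph{piecewise bilinear} ones are biaffine on each cell of the uniform $m\times n$ grid. Fix either family, and let $\M_{d,m,n}\subseteq\C^{d\times d}$ be the Zariski closure of its set of signature matrices. The choice does not affect $\M_{d,m,n}$ by \cite[Theorem 4.1]{LS}. We will not need this fact, since our arguments apply to both families.

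\subsection*{An invariant subspace problem}

The signature matrices of each family form the image of a map $A\mapsto ACA^\top$, where $C$ is a fixed invertible $mn\times mn$ matrix. If the differential of this map is not surjective at a matrix $A$ of rank $d$, then the row space of $A$ contains a nonzero invariant subspace of the \emph{cosquare} $\Phi=C^{-\top}C$. We therefore look for a large subspace of $\R^m\otimes\R^n$ that contains almost no invariant subspaces.

Think of $\R^m\otimes\R^n$ as the space of $m\times n$ arrays. The arrays supported on the first row and the first column form a subspace of dimension $m+n-1$. In suitable bases, $\Phi$ moves it to the second row and the second column:
\begin{equation}\label{eq:picture}
\begin{pmatrix}
*&\circledast&*&*\\
\circledast&0&0&0\\
*&0&0&0\\
*&0&0&0
\end{pmatrix}
\quad\xrightarrow{\ \Phi\ }\quad
\begin{pmatrix}
0&\circledast&0&0\\
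\circledast&*&*&*\\
0&*&0&0\\
0&*&0&0
\end{pmatrix}.
\end{equation}
An invariant subspace must be supported on the two circled positions, so for any $m$ and $n$ there is only a plane to inspect. This proves the theorem unless $m$ and $n$ are both odd. In that case $\Phi$ is an involution, and it is enough to count its eigenvectors.

\subsection*{Main results}

We obtain a new proof of the main theorem of Lotter and Schmitz \cite[Theorem 4.13]{LS}, with the same range of parameters.

\begin{theorem*}[\ref{thm:main}]
If $m,n\geq2$ and $d\leq m+n-1$, then $\M_{d,m,n}=\C^{d\times d}$.
\end{theorem*}

In particular, for every $d$, no nonzero polynomial vanishes on the signature matrices of all membranes in $\R^d$. As a complement, which is not used in the proof of the theorem, we settle all larger $d$.

\begin{proposition*}[\ref{prop:threshold}]
Let $m,n\geq2$ and $d\geq m+n$. Then $\M_{d,m,n}=\C^{d\times d}$ if and only if $d=m+n$, this number is odd, and $m,n\geq3$.
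\end{proposition*}

\subsection*{Related work}

The only earlier proof known to us is the one in \cite{LS}. It first finds the canonical form of $C$ for congruence. This step combines the normal form of path signature matrices \cite{AFS}, the Jordan form of a Kronecker product \cite{Bru}, and the classification of Horn and Sergeichuk \cite{HS}. The case of odd $m$ and $n$ follows from the resulting ranks. The other cases are proved by an induction, which needs the canonical form of a generic matrix \cite{DD}, two Jacobian rank computations and two fiber dimensions computed in \textsc{Macaulay2}. Am\'endola, Riffo and Schmitz \cite{ARS} recently used the theorem and its proof as input for a Chen--Chow theorem for the full level two signature.

Several ingredients of our proof come from \cite{LS}: the parametrization by a Kronecker product, which builds on the dictionaries of \cite{PSS}, the idea of factoring its cosquare, and the dimension count for odd $m$ and $n$. The Jacobian test appears there in the two base cases. The linear equation behind our Lemma~\ref{lem:criterion} is of a type that De Ter\'an \cite{DT} solved in general, using the Kronecker canonical form of a pencil; we need only a sufficient condition for it to have no nonzero solution, and prove that directly. The subspaces in \eqref{eq:picture} are tangent spaces to the variety of rank one matrices, and it is classical that two general ones meet in a plane. What is new is the choice of row spaces that pass the Jacobian test for all $m$ and $n$. This replaces the classification, the induction and the computations. No result from the cited papers is assumed in our proofs.

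\paragraph{Outline.}
Section~\ref{sec:product} derives the parametrization and a quadratic equation for the cosquare of a path matrix. Section~\ref{sec:varieties} proves the theorem. Section~\ref{sec:threshold} treats $d\geq m+n$, and Section~\ref{sec:outlook} records what remains open.

\section{Product membranes}\label{sec:product}

The two lemmas in this section are contained in \cite[Section 3 and the proof of Lemma 4.6]{LS}. We include direct proofs.

The \emph{moment path} is $\Mom^m(t)=(t,t^2,\dots,t^m)^\top$. The \emph{axis path} $\Axis^m$ starts at $0\in\R^m$ and has velocity $m\,e_i$ on the interval $(\frac{i-1}m,\frac im)$. We put $\gamma_m:=\Mom^m$ for the polynomial family and $\gamma_m:=\Axis^m$ for the piecewise bilinear family, and write $P_m:=S(\gamma_m)$. The symbol $\otimes$ denotes the Kronecker product.

\begin{lemma}\label{lem:param}
The signature matrices of the membranes of order $(m,n)$ in $\R^d$ are exactly the matrices
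\[
ACA^\top,\qquad\text{where } C:=P_m\otimes P_n\text{ and }A\in\R^{d\times mn}.
\]
Moreover, $P_m$ is invertible and $P_m+P_m^\top$ has rank one.
\end{lemma}

\begin{proof}
The coordinates of $\dot\gamma_m$ are a basis of the polynomials of degree less than $m$, respectively of the step functions on the $m$ intervals. So the mixed derivatives $\partial_{12}X$ that occur in the family are exactly the functions $A(\dot\gamma_m(s)\otimes\dot\gamma_n(t))$; each is attained by $X=A(\gamma_m(s)\otimes\gamma_n(t))$. The integrand in \eqref{eq:sig} is then
\[
A\Big(\dot\gamma_m(s_1)\dot\gamma_m(s_2)^\top\otimes\dot\gamma_n(t_1)\dot\gamma_n(t_2)^\top\Big)A^\top,
\]
and Fubini's theorem gives $S(X)=ACA^\top$.

For the axis path, $P_m$ is upper triangular with entries $\frac12$ on the diagonal and $1$ above it, so it is invertible. For the moment path, $(P_m)_{ij}=\frac j{i+j}$. This matrix is invertible because $(\frac1{i+j})_{ij}$ is the Gram matrix of the independent functions $t^{i-1/2}$ in $L^2[0,1]$. In both cases every entry of $P_m+P_m^\top$ equals $1$.
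\end{proof}

\begin{lemma}\label{lem:cosquare}
The $(-1)$-eigenspace of $\phi:=P_m^{-\top}P_m$ is a hyperplane in $\R^m$, and
\[
\phi^2=\begin{cases}I&\text{if $m$ is odd,}\\-I-2\phi&\text{if $m$ is even.}\end{cases}
\]
\end{lemma}

\begin{proof}
The matrix $R:=\phi+I=P_m^{-\top}(P_m+P_m^\top)$ has rank one. This gives the first claim, and also $R^2=\tr(R)R$. Since $\det\phi=1$, the remaining eigenvalue of $\phi$ is $(-1)^{m-1}$. Hence $\tr R=2$ for odd $m$ and $\tr R=0$ for even $m$. Expanding $R^2=2R$ and $R^2=0$ gives the two formulas.
\end{proof}

\section{Signature matrix varieties}\label{sec:varieties}

We begin with a test for surjectivity of the differential. It applies to any invertible matrix $C\in\R^{N\times N}$, with cosquare $\Phi:=C^{-\top}C$.

\begin{definition}
A subspace $U\subseteq\R^N$ is \emph{admissible} if it contains no $\Phi$-invariant subspace of dimension at least two, and no eigenvector of $\Phi$ with eigenvalue $-1$.
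\end{definition}

Subspaces of admissible subspaces are admissible. Since $\Phi$ is invertible, an invariant subspace $K\subseteq U$ satisfies $K=\Phi K\subseteq U\cap\Phi U$. So both conditions can be checked inside $U\cap\Phi U$.

\begin{lemma}\label{lem:criterion}
Suppose that the rows of $A\in\R^{d\times N}$ are a basis of an admissible subspace $U$. Then the map $B\mapsto BCB^\top$ from $\R^{d\times N}$ to $\R^{d\times d}$ has surjective differential at $A$.
\end{lemma}

\begin{proof}
The differential is $H\mapsto HCA^\top+ACH^\top$. Let $Z\in\R^{d\times d}$ be orthogonal to its image. Then for all $H$,
\[
0=\tr\big(Z^\top(HCA^\top+ACH^\top)\big)=\tr\big((CA^\top Z^\top+C^\top A^\top Z)H\big).
\]
Thus $CA^\top Z^\top+C^\top A^\top Z=0$. Multiply by $C^{-\top}$ on the left and by $A$ on the right. For $Y:=A^\top ZA$ this gives
\begin{equation}\label{eq:Y}
Y=-\Phi Y^\top.
\end{equation}
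So $Y$ and $Y^\top$ have the same kernel. Taking orthogonal complements, they have the same column space $K$. We have $K\subseteq U$ by the definition of $Y$, and $K=\Phi K$ by \eqref{eq:Y}. Hence $\dim K\leq1$, so $Y$ is a multiple of some $vv^\top$ and is symmetric. Now \eqref{eq:Y} says that $\Phi$ acts on $K$ as $-1$, which forces $K=0$. Since $A$ has rank $d$, it follows from $A^\top ZA=0$ that $Z=0$.
\end{proof}

\begin{theorem}[Lotter--Schmitz]\label{thm:main}
If $m,n\geq2$ and $d\leq m+n-1$, then $\M_{d,m,n}=\C^{d\times d}$.
\end{theorem}

\begin{proof}
The cosquare of $C=P_m\otimes P_n$ is $\Phi=\phi\otimes\psi$, where $\phi$ and $\psi$ are the cosquares of $P_m$ and $P_n$. It suffices to find an admissible subspace $U$ of dimension $m+n-1$. Indeed, there is then one of dimension $d$. By Lemmas~\ref{lem:param} and~\ref{lem:criterion} and the implicit function theorem, the signature matrices contain a nonempty open subset of $\R^{d\times d}$. No nonzero complex polynomial vanishes on such a set.

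\smallskip
\emph{The case where $m$ or $n$ is even.} By symmetry, let $m$ be even. By Lemma~\ref{lem:cosquare} and $m,n\geq2$, neither $\phi$ nor $\psi$ is a scalar matrix. So we can choose bases $a_1,\dots,a_m$ of $\R^m$ and $b_1,\dots,b_n$ of $\R^n$ with $a_2=\phi a_1$ and $b_2=\psi b_1$. Put
\[
U:=a_1\otimes\R^n+\R^m\otimes b_1,\qquad\text{so that}\qquad
\Phi U=a_2\otimes\R^n+\R^m\otimes b_2.
\]
These are the coordinate subspaces shown in \eqref{eq:picture}. Thus $\dim U=m+n-1$, and $U\cap\Phi U$ is the plane spanned by $x:=a_2\otimes b_1$ and $y:=a_1\otimes b_2$. With $z:=a_2\otimes b_2$, Lemma~\ref{lem:cosquare} gives
\begin{equation}\label{eq:xyz}
\Phi x=\phi^2a_1\otimes b_2=-y-2z,\qquad
\Phi y=a_2\otimes\psi^2b_1=\begin{cases}x&n\text{ odd,}\\-x-2z&n\text{ even.}\end{cases}
\end{equation}
The first formula shows that the plane is not invariant. Moreover $(\Phi+I)x=x-y-2z$, while $(\Phi+I)y$ is $x+y$ or $-x+y-2z$. In either case the two vectors are independent, so the plane contains no $(-1)$-eigenvector. Hence $U$ is admissible.

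\smallskip
\emph{The case where $m$ and $n$ are odd.} By Lemma~\ref{lem:cosquare}, each of $\phi$ and $\psi$ is diagonalizable with eigenvalues $1,-1,\dots,-1$. So the $(-1)$-eigenspace of $\Phi$ has a basis $v_1,\dots,v_r$, where $r:=m+n-2$. Since $m,n\geq3$, the $1$-eigenspace has dimension
\[
(m-1)(n-1)+1=r+(m-2)(n-2)\geq r+1.
\]
Choose independent vectors $u_0,\dots,u_r$ in it and put
\[
U:=\spn(u_0,\,u_1+v_1,\dots,u_r+v_r).
\]
Then $\dim U=m+n-1$ and $\Phi U=\spn(u_0,\,u_1-v_1,\dots,u_r-v_r)$. So $U\cap\Phi U$ is the line spanned by the fixed vector $u_0$, and $U$ is admissible.
\end{proof}

\begin{example}
Consider polynomial membranes with $m,n\geq2$ and $mn$ even. The first column of $P_m$ begins with $\frac12,\frac13$ and the first row with $\frac12,\frac23$. They are not proportional, so $e_1$ is not an eigenvector of $\phi$. We may therefore take $a_1=e_1$, and likewise $b_1=e_1$. The proof then shows that the signature map on membranes of order $(m,n)$ in $\R^{m+n-1}$ is a submersion at
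\[
X(s,t)=(st,\ s^2t,\dots,s^mt,\ st^2,\dots,st^n).
\]
\end{example}

\section{The exact threshold}\label{sec:threshold}

The bound in Theorem~\ref{thm:main} can be raised by one for some orders, and never by more. Parts of the next statement also follow from the rank bounds in \cite[Corollary 4.9]{LS}. These give the necessity of $d=m+n$ being odd, and sufficiency when $m$ is even and $(m-3)(n-2)\geq5$.

\begin{proposition}\label{prop:threshold}
Let $m,n\geq2$ and $d\geq m+n$. Then $\M_{d,m,n}=\C^{d\times d}$ if and only if $d=m+n$, this number is odd, and $m,n\geq3$.
\end{proposition}

\begin{proof}
Let $V\subset\R^m$ and $W\subset\R^n$ be the $(-1)$-eigenspaces of $\phi$ and $\psi$.

\smallskip
\emph{Sufficiency.} By symmetry, let $m$ be even and $n$ odd. We keep the notation of the first case of Theorem~\ref{thm:main}. Since $V$ and $a_1$ span $\R^m$ and $m\geq3$, we can choose $a_3\in V$. Likewise we can choose $b_3\in W$. Then $w:=a_3\otimes b_3$ is fixed by $\Phi$. The subspace $U':=U+\R w$ has dimension $m+n$, and $U'\cap\Phi U'=\spn(x,y,w)$.

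Let $v=\alpha x+\beta y+\delta w$ lie in an invariant subspace of $U'$. By \eqref{eq:xyz},
\[
\Phi v=\beta x-\alpha y-2\alpha z+\delta w,
\]
so $\alpha=0$. The same argument applied to $\Phi v$ gives $\beta=0$. Hence $\R w$ is the only nonzero invariant subspace of $U'$. So $U'$ is admissible, and we conclude as before.

\smallskip
\emph{Necessity.} The subspace $V\otimes W$ has codimension $m+n-1$. It is fixed pointwise by $\Phi$, so it lies in the kernel of $C-C^\top$. Thus $S-S^\top$ has rank at most $m+n-1$ for every $S=ACA^\top$. For a general $d\times d$ matrix this rank is $2\lfloor d/2\rfloor$. So density forces $d=m+n$ with $d$ odd.

By symmetry it remains to exclude $m=2$ with $d=n+2$ odd. Here $V$ is spanned by one vector $u$, and $P_2u=-P_2^\top u$ gives $u^\top P_2u=0$. Hence $v^\top Cv=0$ for all $v\in V\otimes W$. Let $S=ACA^\top$. As $V\otimes W$ has codimension $d-1$, there is a nonzero $\xi\in\R^d$ with $A^\top\xi\in V\otimes W$. Then
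\[
(S-S^\top)\xi=0\qquad\text{and}\qquad\xi^\top S\xi=0.
\]
The adjugate of $S-S^\top$ is a multiple of $\xi\xi^\top$: either it is zero, or $\xi$ spans both the left and the right kernel of $S-S^\top$. Therefore the polynomial
\[
f(S):=\tr\big(S\adj(S-S^\top)\big)
\]
vanishes on $\M_{d,2,n}$. It is not the zero polynomial, since $f((1)\oplus\Omega)=\det(2\Omega)\neq0$ for an invertible skew-symmetric matrix $\Omega$ of size $d-1$.
\end{proof}

\begin{example}
A computation in \cite[Example 4.15]{LS} finds that $\M_{5,3,2}$ is a hypersurface defined by a quintic with $999$ terms. For $d=5$ the polynomial $f$ has degree five, so up to a scalar it is a closed formula for that quintic. The same polynomial occurs in another context as a degeneration of the determinant \cite{LMR}.
\end{example}

\section{Outlook and future work}\label{sec:outlook}

For $d\leq mn$, the proof of Lemma~\ref{lem:criterion} identifies the cokernel of the differential with the space of solutions $Y\in U\otimes U$ of \eqref{eq:Y}. For a general $d$-dimensional subspace $U$, the dimension of this space is the codimension of $\M_{d,m,n}$. In the range $m+n\leq d<mn$, small cases were computed numerically in \cite{LS}.

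\begin{question}
Does \eqref{eq:Y} lead to a closed formula for $\dim\M_{d,m,n}$ throughout this range?
\end{question}

Lotter and Schmitz conjecture that their theorem extends to signature tensors of level $k\geq3$. Our argument depends on the cosquare of a matrix and does not address that conjecture.

\end{document}
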